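# A transfer operator proof of the Bunke–Olbrich theorem on the Selberg zeta function

Claude

*Autonomous unpublished manuscript*

## Contents

1. Introduction
2. The chain homotopy
3. Transfer operators
4. Cohomology
5. The singularities of the Selberg zeta function

## 1. Introduction

Let $X=H^n$, $n\ge 2$, be real hyperbolic space, and let $\Gamma\subset \mathrm{SO}(1,n)_0$ be discrete, torsion-free and convex cocompact, but not cocompact. The limit set $\Lambda$ is then a proper closed subset of the sphere $\partial X$. We put $d:=n-1$ and $\rho:=d/2$. We exclude the trivial group, for which there is nothing to prove.

Bunke and Olbrich [6] expressed the divisor of the Selberg zeta function of $\Gamma$ through the cohomology of $\Gamma$ with coefficients in hyperfunctions supported on $\Lambda$. This settled a form of a conjecture of Patterson. We give a short proof of their theorem. It uses no scattering theory, treats all dimensions and all points of $\mathbf C$ alike, and also yields the meromorphic continuation of the zeta function.

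### 1.1. *The Selberg zeta function.*

Every $\gamma\in\Gamma\setminus\{1\}$ has a translation length $l_\gamma>0$ and an attracting fixed point $\gamma_+\in\Lambda$. Its differential $P_\gamma$ at $\gamma_+$ is $e^{-l_\gamma}$ times an orthogonal map. The centralizer of $\gamma$ is generated by a primitive element $\gamma_0$, of which $\gamma$ is a positive power.

*Definition* 1.1. For large $\mathrm{Re}(s)$ put
$$Z_S(s):=\prod_{[\gamma]\ \mathrm{primitive}}\ \prod_{k=0}^\infty\det\big(1-e^{-(s+\rho)l_\gamma}S^kP_\gamma\big).$$

Here $[\gamma]$ denotes a conjugacy class and $S^k$ the symmetric power. The normalization is that of [6]. Logarithmic differentiation gives
$$\frac{Z_S'(s)}{Z_S(s)}=\sum_{[\gamma]\ne1}l_{\gamma_0}\,\frac{e^{-(s+\rho)l_\gamma}}{\det(1-P_\gamma)} .\tag{1}$$

### 1.2. *Singularities, spectrum and group cohomology.*

The cocompact case of Patterson's conjecture was treated in [5]. The proof in [6] for the present case evaluates the two sides of the formula separately. The cohomology is computed from the Poisson transform, the scattering matrix and an extension map, building on [7]. The result is matched with the spectral description of the divisor due to Patterson and Perry [18], and an embedding into higher dimensions removes restrictions on $n$ and on the critical exponent. Olbrich [17] extended the cohomological part to other bundles. We know of no other proof of the theorem.

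Zeta functions can also be continued by dynamical methods, using Markov partitions [19], [10] or microlocal analysis [9]. For cofinite Fuchsian groups, transfer operators and group cohomology are connected through period functions [4]. The general relation between the dynamical and the cohomological methods is posed as a problem in [12, Problem 6.12]. We shall construct a transfer operator directly on a complex which computes group cohomology.

### 1.3. *The main result.*

Let $V(s)$ be the line bundle of densities of order $(\rho-s)/d$ on $\partial X$. The group $\Gamma$ acts by a representation $\pi^s$ on the Fréchet space $C^{-\omega}(\Lambda,V(s))$ of hyperfunction sections supported in $\Lambda$. Let $\mathcal O_\lambda C^{-\omega}(\Lambda)$ be the $\Gamma$-module of germs at $\lambda$ of holomorphic families $s\mapsto u_s\in C^{-\omega}(\Lambda,V(s))$. It makes no difference whether holomorphy refers to this space or to all hyperfunctions on $\partial X$ (Lemma 4.5). Let $\mathcal O_{(\lambda,k)}C^{-\omega}(\Lambda)$ be the quotient by the multiples of $(s-\lambda)^k$. For a $\Gamma$-module $\mathcal M$ with finite-dimensional cohomology put
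$$\chi(\Gamma,\mathcal M):=\sum_p(-1)^p\dim H^p(\Gamma,\mathcal M),\qquad \chi_1(\Gamma,\mathcal M):=\sum_p(-1)^p\,p\,\dim H^p(\Gamma,\mathcal M).$$
Only $p\le n$ contributes, since $\Gamma\backslash X$ is an aspherical $n$-manifold.

THEOREM 1.2 (Bunke–Olbrich [6, Theorem 1.3]). *The function $Z_S$ is meromorphic on $\mathbf C$. To each $\lambda\in\mathbf C$ belongs an integer $k(\lambda)\ge0$ with the following properties.*

(i) *The modules $\mathcal O_\lambda C^{-\omega}(\Lambda)$ and $\mathcal O_{(\lambda,k)}C^{-\omega}(\Lambda)$, $k$ arbitrary, have finite-dimensional cohomology.*

(ii) *$\chi(\Gamma,\mathcal O_{(\lambda,k)}C^{-\omega}(\Lambda))=0$ for every $k$.*

(iii) *For $k\ge k(\lambda)$ the numbers $\dim H^p(\Gamma,\mathcal O_{(\lambda,k)}C^{-\omega}(\Lambda))$ do not depend on $k$.*

(iv) *For $k\ge k(\lambda)$,*
$$\mathrm{ord}_{s=\lambda}Z_S(s)=-\chi(\Gamma,\mathcal O_\lambda C^{-\omega}(\Lambda))=-\chi_1(\Gamma,\mathcal O_{(\lambda,k)}C^{-\omega}(\Lambda)).$$

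The paper [6] also describes the individual cohomology groups by scattering data. That description is not part of the theorem, and we do not recover it.

### 1.4. *The chain homotopy.*

Let $\delta=\delta(s)$ be the differential of a finite cochain complex computing the cohomology of $\Gamma$. Pushing simplices towards the points of $\Lambda$ gives a chain map $T$ and a homotopy $h$ with $\delta h+h\delta=1-T$. The map $T$ is a contracting transfer operator, so $h(1-T)^{-1}$ is a meromorphic contraction of the complex. We compute the supertrace of
$$\frac{d\delta}{ds}\,h\,(1-T)^{-1}$$
in two ways. Its residues are Euler characteristics, by linear algebra. Up to a holomorphic term it equals $-Z_S'/Z_S$, by a fixed point formula. The construction of $T$ uses partitions of unity, which do not act on hyperfunctions. We therefore work with currents on $\mathbf C^d$ and return to hyperfunctions through the Dolbeault complex.

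Several of these ideas have earlier sources.

- Chain maps which push a resolution towards a boundary point are studied by Bieri and Geoghegan [3].
- The supertrace above is the formal variation of a torsion. Zeta functions occur as torsions in Hutchings–Lee [15], and Chaubet–Dang [8] compute such variations using a contraction given by a flow.
- The Fourier decomposition in Section 3 is the simplest case of the method of Baladi and Tsujii [2].
- The alternating sum over $(0,q)$-forms is that of Atiyah and Bott [1].
- Lemma 4.1 is a version for complexes of the Gohberg–Sigal theorem [11], proved in the manner of Tate [21].

Besides textbook facts, the proof uses Martineau's duality theorem and the exactness of holomorphic sections on Fréchet spaces. Both are stated in subsection 4.3. No result of [6], [7] or [18] is used.

## 2. The chain homotopy

### 2.1. *Basic notions.*

We use the upper half-space model with $\infty\notin\Lambda$. Thus $\Lambda$ is a compact subset of $\mathbf R^d\subset\mathbf C^d$. For $g\in\Gamma$ let $j_g:=\|Dg\|$ be the Euclidean conformal factor on $\mathbf R^d$. The map $g$ extends to a biholomorphism between neighbourhoods of $\Lambda$ in $\mathbf C^d$, and $\log j_g$ extends holomorphically.

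Let $\mathcal A$ be the space of germs at $\Lambda$ of holomorphic functions. Its strong dual $\mathcal B$ is a reflexive Fréchet space. Trivializing $V(s)$ by Lebesgue measure identifies $C^{-\omega}(\Lambda,V(s))$ with $\mathcal B$, and $\pi^s(g)$ with the transpose of
$$f\longmapsto j_g^{s+\rho}\,g^*f.\tag{2}$$
Applied to $(0,q)$-forms $f$, the same formula defines an action $\pi^s$ on currents near $\Lambda$. For a Fréchet space $E$, let $\mathcal O_\lambda E$ be the space of germs at $\lambda$ of holomorphic $E$-valued functions. Then $\mathcal O_\lambda C^{-\omega}(\Lambda)=\mathcal O_\lambda\mathcal B$.

Let $X_0\subset X$ be the convex hull of $\Lambda$. Fix $o\in X_0$ and $R_0$ such that the open balls $B(go,R_0)$, $g\in\Gamma$, cover $X_0$. For a nonempty convex set $E\subset X_0$ let $K(E)$ be the nerve of the cover $\{E\cap B(go,R_0)\}$ of $E$. By the nerve theorem, it is a contractible subcomplex of $K:=K(X_0)$. It is finite if $E$ is bounded.

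The group $\Gamma$ acts freely on the simplices of $K$, with finitely many orbits. We orient the simplices invariantly. The complex chain groups of $K$ then form a finite free resolution $F$ of the trivial module $\mathbf C$. Choose orbit representatives $\sigma_1,\dots,\sigma_\nu$ having $1$ as a vertex. For $\sigma=g\sigma_a$ put
$$x_\sigma:=go,\qquad b_\sigma:=\log j_{g^{-1}}.$$

For $\xi\in\Lambda$ consider the Busemann function $\beta_\xi(x',y):=\log\big(y/(|x'-\xi|^2+y^2)\big)$. It is $1$-Lipschitz and grows with unit speed along rays to $\xi$. It satisfies $\beta_{g\xi}(gx)=\beta_\xi(x)-\log j_g(\xi)$. This and the chain rule give
$$|b_\sigma(\xi)-\beta_\xi(x_\sigma)|\le c_0:=\max_{\eta\in\Lambda}|\beta_\eta(o)|,\qquad b_{g\sigma}\circ g=b_\sigma-\log j_g .\tag{3}$$

Let $\mathcal E$ be the ring of germs at $\Lambda$ of smooth functions on $\mathbf C^d$. By the support of a germ we mean the intersection of $\Lambda$ with the support of a representative.

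*Definition* 2.1. A *$\Gamma$-matrix* is a matrix $(A_{\sigma\tau})$ over $\mathcal E$, indexed by the simplices of $K$, with finitely many nonzero entries in each row and with $A_{g\sigma,g\tau}\circ g=A_{\sigma\tau}$. It is *contracting* if $b_\tau-b_\sigma\ge2$ on the support of each $A_{\sigma\tau}$.

The $\Gamma$-matrices form an algebra. For each of them, $\mathrm{dist}(x_\sigma,x_\tau)$ and $\max_\Lambda|b_\sigma-b_\tau|$ are bounded over the nonzero entries. Two examples are the incidence matrix $\delta$, defined by $\partial\sigma=\sum\delta_{\sigma\tau}\tau$, and
$$\delta'_{\sigma\tau}:=(b_\sigma-b_\tau)\,\delta_{\sigma\tau}.$$

Let $\mathcal M$ be a $\Gamma$-module with a compatible action of $\mathcal E$. The $\Gamma$-matrices act on $\mathrm{Hom}_\Gamma(F,\mathcal M)\cong\mathcal M^\nu$ by $(Au)(\sigma):=\sum A_{\sigma\tau}u(\tau)$. The cohomology of $\delta$ is $H^*(\Gamma,\mathcal M)$. If the action is $\pi^s$, then
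$$(Au)(\sigma_a)=\sum_{a',g}A_{\sigma_a,g\sigma_{a'}}\,\pi^s(g)\,u(\sigma_{a'}).\tag{4}$$
By (2), $\frac{d}{ds}\pi^s(g)=-\log j_{g^{-1}}\cdot\pi^s(g)$. Hence $\delta'$ acts as the derivative of $\delta$ with respect to $s$.

### 2.2. *Pushing towards the limit set.*

PROPOSITION 2.2. *There are constants $c,R$ and $\Gamma$-matrices $T,h$, of cochain degrees $0$ and $-1$, such that*
$$\delta h+h\delta=1-T$$
*and such that for every $\xi$ in the support of $T_{\sigma\tau}$:*

(i) $2\le b_\tau(\xi)-b_\sigma(\xi)\le2R$;

(ii) *$\varrho(x_\tau)\le\max(\varrho(x_\sigma)-1,\,c+1)$, where $\varrho$ is the distance from any geodesic ending at $\xi$.*

*Proof.* For $R>0$ let $\phi_\xi:X_0\to X_0$ move each point a distance $R$ towards $\xi$. In a half-space model with $\xi=\infty$ this is $(x',y)\mapsto(x',e^Ry)$. So $\phi_\xi$ is $1$-Lipschitz, and $\sinh\varrho(\phi_\xi x)=e^{-R}\sinh\varrho(x)$. In particular,
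$$\varrho(\phi_\xi x)\le\max(\varrho(x)-R,0)+1.\tag{5}$$

We construct an equivariant chain map $T:F\to F\otimes\mathcal E$, $T\sigma=\sum T_{\sigma\tau}\tau$, over the inclusion $\mathbf C\subset\mathcal E$. With $C_p:=(p+1)(4R_0+1)$, it will satisfy
$$\mathrm{dist}(x_\tau,\phi_\xi x_\sigma)\le C_{\dim\sigma}\qquad\text{for }\xi\in\mathrm{supp}\,T_{\sigma\tau}.\tag{6}$$

We use induction on $p=\dim\sigma$. It suffices to treat orbit representatives $\sigma$. The chain $T\partial\sigma$ is a cycle of the augmented complex (for $p=0$ it is the constant $1$). Fix $\xi\in\Lambda$. The points $x_{\sigma'}$ belonging to the faces of $\sigma$ lie within $2R_0$ of $x_\sigma$. By induction, near $\xi$ the cycle $T\partial\sigma$ therefore takes values in the chains of
$$K(E),\qquad E:=X_0\cap B(\phi_\xi x_\sigma,\,C_{p-1}+3R_0).$$
This complex is finite and acyclic. A linear right inverse of $\partial$ on its cycles gives a smooth chain $Y_\xi$ in $K(E)$, defined on a neighbourhood $U_\xi$ of $\xi$, with $\partial Y_\xi=T\partial\sigma$.

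Shrink $U_\xi$ so that $\mathrm{dist}(\phi_\eta x_\sigma,\phi_\xi x_\sigma)\le1$ for $\eta\in U_\xi\cap\Lambda$. Define $T\sigma$ by patching finitely many $Y_\xi$ with a partition of unity near $\Lambda$. Every simplex $\tau$ of $K(E)$ has $x_\tau$ within $R_0$ of $E$, so (6) holds.

Since $F$ is free and $F\otimes\mathcal E$ resolves $\mathcal E$, the map $T$ is equivariantly homotopic to the inclusion. This gives $h$.

The constant $c:=C_{\dim K}$ does not depend on $R$, so we may take $R:=c+2c_0+2$. Then (i) follows from (3) and (6), and (ii) from (5) and (6). $\square$

Let $c_1$ bound $\mathrm{dist}(x_\sigma,x_\tau)$ and $\max_\Lambda|b_\sigma-b_\tau|$ over the nonzero entries of $\delta$ and $h$. Fix an integer $N\ge2c_1+1$, and let $m\ge N$. Consider a product of successive entries of $\delta$, $h$ and $T^m$, leading from $\sigma$ to $\tau$. At each point $\xi$ of its support we have
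$$b_\tau(\xi)-b_\sigma(\xi)\ge2m-2c_1,\qquad \varrho(x_\tau)\le\max(\varrho(x_\sigma)-1,\,c+1).\tag{7}$$
In particular, $T$ and $\delta'hT^m$ are contracting.

### 2.3. *A Lefschetz formula.*

For $\gamma\ne1$ define
$$\kappa(\gamma):=\sum_{m\ge N}\ \sum_{\sigma\in\langle\gamma_0\rangle\backslash K}(-1)^{\dim\sigma}\,(\delta'hT^m)_{\sigma,\gamma\sigma}(\gamma_+).$$
By (3), $b_{\gamma\sigma}(\gamma_+)-b_\sigma(\gamma_+)=l_\gamma$. By (7), a nonzero term thus has $2m-2c_1\le l_\gamma$, and its $x_\sigma$ lies within $c+1$ of the axis of $\gamma$. So the sum is finite. It depends only on the conjugacy class of $\gamma$.

PROPOSITION 2.3. *If $l_\gamma\ge2RN+1$, then $\kappa(\gamma)=-l_{\gamma_0}$. This condition excludes only finitely many conjugacy classes.*

We need a form of the Hopf trace formula. Here and below, $\mathrm{Str}$ is the alternating sum of the traces in the various degrees.

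LEMMA 2.4. *Let $\Phi$ be an endomorphism of a bounded complex $C$ with finite-dimensional homology. Let $V\subset C$ be a finite-dimensional, graded, $\Phi$-invariant subspace such that each vector of $C$ is mapped into $V$ by some power of $\Phi$. Then $\mathrm{Str}\,\Phi|_V=\mathrm{Str}\,\Phi|_{H(C)}$.*

*Proof.* Replacing $V$ by the subcomplex $V+\partial V$ does not change the left side. The homology of $C/V$ is then finite-dimensional, and $\Phi$ is nilpotent on it. Now use the long exact sequence and the Hopf formula for $V$. $\square$

*Proof of Proposition* 2.3. The last assertion holds because $\Gamma\backslash X_0$ is compact. For the first, evaluate all matrices and all $b_\sigma$ at $\gamma_+$, and let $\varrho$ be the distance from the axis of $\gamma$. Choose $M>N$ with $2M-2c_1\ge l_\gamma+1$, and put
$$A:=h(T^N+\dots+T^{M-1}),\qquad\text{so that}\qquad\delta A+A\delta=T^N-T^M.$$
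The terms with $m\ge M$ do not contribute to $\kappa(\gamma)$.

For $y\in\mathbf R$ let $\theta_y$ be the diagonal matrix whose entry at $\sigma$ is $1$ if $b_\sigma<y$, and $0$ otherwise. Then $\delta'=\int_{\mathbf R}[\delta,\theta_y]\,dy$. Since $\gamma_0$ shifts $b$ by $l_{\gamma_0}$, unfolding gives
$$\kappa(\gamma)=\int_0^{l_{\gamma_0}}\sum_{\sigma\in K}(-1)^{\dim\sigma}\big([\delta,\theta_y]A\big)_{\sigma,\gamma\sigma}\,dy .\tag{8}$$
We show that the integrand is $-1$.

Write $\theta=\theta_y$ and consider
$$B:=T^N-\delta\theta A-\theta A\delta=(1-\theta)T^N+\theta T^M-[\delta,\theta]A .$$
By the first expression, $\Phi\sigma:=\sum_\tau B_{\sigma,\gamma\tau}\,\tau$ is an endomorphism of the complex $F$ which induces the identity on $H(F)=\mathbf C$.

The second expression splits $\Phi$ into three terms, each of which changes $b$ by a bounded amount.

- The first acts only on simplices with $b_\sigma\ge y$. It lowers $b$ by at least $l_\gamma-2RN\ge1$.
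- The second acts only on simplices with $b_\sigma<y$. It raises $b$ by at least $2M-l_\gamma\ge1$.
- The third acts only on simplices with $|b_\sigma-y|\le c_1$.

Together with Proposition 2.2 (ii) and (7), this gives a constant $c_2$ such that every $\tau$ occurring in $\Phi\sigma$ satisfies
$$|b_\tau-y|\le\max(|b_\sigma-y|-1,\,c_2),\qquad\varrho(x_\tau)\le\max(\varrho(x_\sigma)-1,\,c+1).$$
Let $V$ be the span of the simplices with $|b_\sigma-y|\le c_2$ and $\varrho(x_\sigma)\le c+1$. They are finite in number by (3). The two inequalities show that Lemma 2.4 applies to $V$, and that $\Phi$ has no nonzero diagonal entries outside $V$. Hence
$$\sum_{\sigma\in K}(-1)^{\dim\sigma}B_{\sigma,\gamma\sigma}=1.$$
The first two terms of $B$ contribute nothing to this sum, because the corresponding terms of $\Phi$ change $b$. So the integrand in (8) is $-1$. $\square$

## 3. Transfer operators

### 3.1. *Flat traces.*

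After a dilation, $\Lambda$ lies in the cube $(-\pi,\pi)^{2d}\subset\mathbf C^d$. We regard this cube as an open subset of the torus $\mathbf T$. Functions may be vector-valued.

For $j\ge0$ let $\Pi_j$ be the projection onto the Fourier modes $k$ with $2^j\le1+|k|<2^{j+1}$. For a positive integer $r$ we equip the Sobolev space $W^{-r}(\mathbf T)$ with the norm $\|u\|^2=\sum4^{-jr}\|\Pi_ju\|_{L^2}^2$. The *flat trace* $\mathrm{tr}^\flat$ of an operator is the sum of its diagonal entries in the Fourier basis, provided that it converges absolutely. On trace class operators it is the usual trace.

By a *transfer operator* we mean an operator $\mathcal L$ whose transpose is a finite sum
$$f\longmapsto\sum_g w_g\cdot(f\circ g).$$
Here $g$ is a diffeomorphism between open subsets of the cube, $w_g$ is a smooth matrix function with compact support in the domain of $g$, and $\|Dg\|\le1/4$ on $\mathrm{supp}\,w_g$. Products of transfer operators are transfer operators. We decompose
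$$\mathcal L=\mathcal L_0+\mathcal L_1,\qquad\mathcal L_0:=\sum_{i>j}\Pi_i\mathcal L\Pi_j,\qquad\mathcal L_1:=\sum_{i\le j}\Pi_i\mathcal L\Pi_j .$$

LEMMA 3.1. (i) *On $W^{-r}$ we have $\|\mathcal L_0\|\le\|\mathcal L\|_{L^2}/(2^r-1)$.*

(ii) *$\mathcal L_1$ is of trace class on $W^{-r}$. For fixed maps $g$ and supports, its trace norm is bounded by finitely many derivatives of the $w_g$.*

(iii) $\displaystyle\mathrm{tr}^\flat\mathcal L=\sum_g\ \sum_{z\in\mathrm{supp}\,w_g,\ gz=z}\frac{\mathrm{tr}\,w_g(z)}{|\det_{\mathbf R}(1-Dg(z))|}.$

*Proof.* The operator $\sum_j\Pi_{j+p}\mathcal L\Pi_j$ has norm at most $2^{-pr}\|\mathcal L\|_{L^2}$. Summing over $p\ge1$ gives (i).

Up to transposition, the matrix entry of $\mathcal L$ from the mode $l$ to the mode $k$ is
$$(2\pi)^{-2d}\sum_g\int w_g(z)\,e^{i(l\cdot z-k\cdot g(z))}\,dz,$$
where the dot is the real scalar product. For the entries of $\mathcal L_1$ we have $|k|<2|l|+1$, so the gradient of the phase has length at least $|l|/2-1/4$. Integration by parts shows that these entries decay faster than any power of $|k|+|l|$. This proves (ii).

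The map $z\mapsto z-g(z)$ is a local diffeomorphism on $\mathrm{supp}\,w_g$. It therefore pushes $\mathrm{tr}\,w_g\,dz$ forward to a smooth density on $\mathbf T$. The sum of the entries with $k=l$ is the Fourier series of this density at $0$. This proves (iii). $\square$

### 3.2. *The resolvent of $T$.*

Fix $0\le q\le d$. Let $W$ be the space of $\nu$-tuples of currents on $\mathbf T$ which act on $(0,q)$-forms and have coefficients in $W^{-r}$. Let $W_\Lambda\subset W$ be the closed subspace of tuples supported in $\Lambda$. Both are graded by the dimensions of the $\sigma_a$.

Let $A$ be a contracting $\Gamma$-matrix. By (2), the transpose of a summand of (4) has the form $f\mapsto w_g(s)\cdot(f\circ g)$, with
$$w_g(s)=j_g^{s+\rho}\,(A_{\sigma_a,g\sigma_{a'}}\circ g)\,{\textstyle\bigwedge^q}\,\overline{Dg}^{\,t}.$$
If $\eta\in\Lambda$ lies in the support of $w_g$, then $-\log j_g(\eta)=b_{g\sigma_{a'}}(g\eta)\ge2$. Thus $\|Dg(\eta)\|=j_g(\eta)\le e^{-2}<1/4$.

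We multiply the $w_g$ by a cut-off function which equals $1$ near $\Lambda$. If its support is small enough, then for $z\in\mathrm{supp}\,w_g$
$$\|Dg(z)\|\le\tfrac14,\qquad|j_g(z)|\le\tfrac14,\qquad\mathrm{dist}(gz,\Lambda)\le\tfrac14\,\mathrm{dist}(z,\Lambda).\tag{9}$$
The last inequality holds because $g\Lambda=\Lambda$, and because the first holds along the segment from $z$ to a nearest point of $\Lambda$. We obtain a holomorphic family of transfer operators on $W$ which agrees with $A$ near $\Lambda$.

Let $\mathcal L(s)$ and $\mathcal N(s)$ be the families obtained in this way from $T$ and $\delta'hT^N$. They also act on currents on $\mathbf T\setminus\Lambda$. By (9), $\mathcal L^mu$ is supported within distance $O(4^{-m})$ of $\Lambda$. Hence *on $\mathbf T\setminus\Lambda$ the series $\sum_{m\ge0}\mathcal L^m$ is locally finite and inverts $1-\mathcal L$.*

Fix a half-strip $\Sigma:=\{\mathrm{Re}(s)>-\alpha,\ |\mathrm{Im}(s)|<\alpha\}$ with $\alpha>0$.

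PROPOSITION 3.2. *For all sufficiently large $r$ the following assertions hold on $\Sigma$.*

(i) *$(1-\mathcal L)^{-1}$ is a meromorphic family of operators on $W$. It preserves $W_\Lambda$. The coefficients of its polar parts have finite rank and take values in $W_\Lambda$.*

(ii) *$\Theta_q:=\mathrm{Str}^\flat\,\mathcal N(1-\mathcal L)^{-1}$ is meromorphic. Its polar parts are the supertraces of the polar parts of $\mathcal N(1-\mathcal L)^{-1}$.*

(iii) *For large real $s$,*
$$\Theta_q(s)=\sum_{[\gamma]\ne1}\kappa(\gamma)\,\omega_q(\gamma,s),\qquad\omega_q(\gamma,s):=\frac{e^{-(s+\rho)l_\gamma}\,\mathrm{tr}\bigwedge^qP_\gamma}{\det(1-P_\gamma)^2}.$$

*Proof.* By (9), every $C^k$-norm of the $w_g(s)$ is bounded on $\Sigma$ and tends to zero as $s\to+\infty$. By Lemma 3.1 we have $\|\mathcal L_0\|\le1/2$ on $\Sigma$ once $r$ is large. Moreover, $\|\mathcal L(s)\|\to0$ as $s\to+\infty$. The analytic Fredholm theorem, applied to $1-(1-\mathcal L_0)^{-1}\mathcal L_1$, shows that $(1-\mathcal L)^{-1}$ is meromorphic with polar coefficients of finite rank.

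Off $\Lambda$ we have $(1-\mathcal L)^{-1}u=\sum\mathcal L^mu$. There the right side is holomorphic in $s$, and it vanishes if $u\in W_\Lambda$. This proves (i).

The family $\mathcal N_0(1-\mathcal L_0)^{-1}$ is holomorphic. It is strictly triangular with respect to the $\Pi_j$, so its diagonal vanishes. The difference
$$\mathcal N(1-\mathcal L)^{-1}-\mathcal N_0(1-\mathcal L_0)^{-1}=\mathcal N_1(1-\mathcal L)^{-1}+\mathcal N_0(1-\mathcal L)^{-1}\mathcal L_1(1-\mathcal L_0)^{-1}$$
is meromorphic in trace norm. This proves (ii).

For large $s$ this difference equals $\sum_m(\mathcal N\mathcal L^m-\mathcal N_0\mathcal L_0^m)$. By telescoping, the series converges in trace norm. Thus
$$\Theta_q=\sum_{m\ge N}\mathrm{Str}^\flat\,\mathcal N\mathcal L^{m-N}.$$
We apply Lemma 3.1 (iii) to each term. By (9), every fixed point which occurs lies in $\Lambda$, where the cut-off functions equal $1$. It is the attracting fixed point $g_+$ of some $g\ne1$. On $\mathbf C^d$ we have $|\det_{\mathbf R}(1-Dg(g_+))|=\det(1-P_g)^2$. Therefore
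$$\Theta_q(s)=\sum_{m\ge N}\ \sum_a\ \sum_{g\ne1}(-1)^{\dim\sigma_a}(\delta'hT^m)_{\sigma_a,g\sigma_a}(g_+)\ \omega_q(g,s).$$
For given $m$, the number and the size of the nonzero matrix entries grow at most exponentially in $m$, and each such entry has $l_g\ge m$ by (7). So the series converges absolutely for large $s$.

Now write $g=k^{-1}\gamma k$, where $\gamma$ represents a conjugacy class and $k\in\langle\gamma_0\rangle\backslash\Gamma$. By equivariance, the matrix entry becomes $(\delta'hT^m)_{\sigma,\gamma\sigma}(\gamma_+)$ with $\sigma=k\sigma_a$. These $\sigma$ run through $\langle\gamma_0\rangle\backslash K$. This proves (iii). $\square$

## 4. Cohomology

### 4.1. *Euler characteristics as residues.*

LEMMA 4.1. *Let $C$ be a graded Hilbert space with finitely many nonzero degrees. Let $\delta(s)$ be a family of differentials on $C$ which is holomorphic at $\lambda$. Suppose that*
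$$\delta\hat h+\hat h\delta=1,$$
*where $\hat h(s)$ has degree $-1$ and is meromorphic at $\lambda$, with polar coefficients of finite rank. Then the complex $\mathcal O_\lambda C$ has finite-dimensional cohomology. If $\chi$ is its Euler characteristic, then the supertrace of the polar part of $\frac{d\delta}{ds}\hat h$ is $\chi/(s-\lambda)$.*

*Proof.* Put $t:=s-\lambda$ and write $\delta=\sum\delta_it^i$, $\hat h=\sum\hat h_jt^j$. Denote the regular and polar parts of a meromorphic germ $v$ by $v_+$ and $v_-$. For $u\in\mathcal O_\lambda C$ define
$$h_+u:=(\hat hu)_+,\qquad\Phi u:=\big(\delta\,(\hat hu)_-\big)_+ .$$
Taking regular parts in $\delta\hat hu+\hat h\delta u=u$ gives
$$\delta h_++h_+\delta=1-\Phi.$$
The operator $\Phi$ has finite rank and induces the identity in cohomology. So the cohomology is finite-dimensional. It is a module over the local ring $\mathcal O_\lambda\mathbf C$, and hence $t$ acts nilpotently on it. By Lemma 2.4, $\mathrm{Str}(\Phi t^k)$ equals $\chi$ for $k=0$ and vanishes for $k\ge1$.

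For large $M$ the operator $\Phi t^k$ vanishes on $t^M\mathcal O_\lambda C$. Its supertrace can thus be computed on the quotient $\bigoplus_{0\le a<M}t^aC$. The diagonal block belonging to $t^aC$ is $\sum_{i>a}\delta_i\hat h_{-i-k}$. Hence
$$\mathrm{Str}(\Phi t^k)=\mathrm{Str}\sum_{i\ge1}i\,\delta_i\hat h_{-i-k}.$$
The sum on the right is the coefficient of $t^{-k-1}$ in $\frac{d\delta}{ds}\hat h$. $\square$

### 4.2. *Currents near the limit set.*

Fix $r$ so large that Proposition 3.2 holds for every $q$ with $r-q$ in place of $r$. Let $\mathcal F_q(U)$ be the Fréchet space of currents on an open set $U$ which act on $(0,q)$-forms and have coefficients in $W^{q-r}_{\mathrm{loc}}(U)$. For $\lambda\in\Sigma$ consider the restriction map
$$\mathrm{res}_q:\ \varinjlim_U\mathcal O_\lambda\mathcal F_q(U)\longrightarrow\varinjlim_U\mathcal O_\lambda\mathcal F_q(U\setminus\Lambda),$$
where $U$ runs over the neighbourhoods of $\Lambda$ in $\mathbf C^d$. Both sides are $\Gamma$-modules with a compatible action of $\mathcal E$, and $\mathrm{res}_q$ respects these structures.

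PROPOSITION 4.2. (i) $H^*(\Gamma,\mathrm{coker}\,\mathrm{res}_q)=0$.

(ii) *$H^*(\Gamma,\ker\mathrm{res}_q)$ is finite-dimensional, and the polar part of $\Theta_q$ at $\lambda$ is $\chi(\Gamma,\ker\mathrm{res}_q)/(s-\lambda)$.*

*Proof.* (i) Using cut-off functions, we identify the cochains with values in $\mathrm{coker}\,\mathrm{res}_q$ with the quotient of $\mathcal O_\lambda\mathcal F_q(\mathbf T\setminus\Lambda)^\nu$ by the image of $\mathcal O_\lambda W$. On this quotient $T$ acts as $\mathcal L$.

On $\mathcal O_\lambda\mathcal F_q(\mathbf T\setminus\Lambda)^\nu$ the operator $1-\mathcal L$ has the inverse $\sum\mathcal L^m$. This inverse preserves the image of $\mathcal O_\lambda W$. Indeed, for $u\in\mathcal O_\lambda W$ the polar part of $(1-\mathcal L)^{-1}u$ is supported in $\Lambda$. So its regular part belongs to $\mathcal O_\lambda W$ and restricts to $\sum\mathcal L^mu$.

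Thus $1-T$ is bijective on the cochain complex. It is also null-homotopic. Hence the cohomology vanishes.

(ii) Here the cochain complex is $\mathcal O_\lambda W_\Lambda$. On $W_\Lambda$ we have $\mathcal L=T$ and $\mathcal N=\delta'hT^N$. Since $T$ commutes with $\delta$, Proposition 3.2 (i) shows that Lemma 4.1 applies to $\hat h:=h(1-T)^{-1}$.

On $W_\Lambda$ the difference
$$\delta'\hat h-\mathcal N(1-\mathcal L)^{-1}=\delta'h(1+T+\dots+T^{N-1})$$
is holomorphic. The polar coefficients of $\mathcal N(1-\mathcal L)^{-1}$ map $W$ into $W_\Lambda$, so they have the same supertraces on both spaces. The assertion now follows from Proposition 3.2 (ii). $\square$

### 4.3. *Hyperfunctions.*

Let $D:\mathcal F_{q+1}\to\mathcal F_q$ be the transpose of $\bar\partial$. By the Dolbeault lemma and elliptic regularity, $\mathcal F_d\to\dots\to\mathcal F_0$ is a fine resolution of the sheaf $\Omega^d$ of holomorphic $d$-forms. For an open neighbourhood $U$ of $\Lambda$ form the mapping cone
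$$\mathcal K_q(U):=\mathcal F_q(U)\oplus\mathcal F_{q+1}(U\setminus\Lambda),\qquad(u,v)\longmapsto(Du,\ u-Dv),$$
where $-1\le q\le d$ and undefined terms are zero. Its homology in degree $q$ is the local cohomology $H_\Lambda^{d-q}(U,\Omega^d)$.

We use the following classical duality theorem, valid for every compact $\Lambda\subset\mathbf R^d$. It is due to Martineau [16]; see [13, §6.2] for its Dolbeault form.

THEOREM 4.3. *$H_\Lambda^p(U,\Omega^d)=0$ for $p\ne d$, and integration identifies $H_\Lambda^d(U,\Omega^d)$ with $\mathcal B$. Explicitly, the class of a cycle $(u,v)\in\mathcal K_0(U)$ corresponds to the functional*
$$\mathcal A\ni f\longmapsto u(\psi f)-v(f\,\bar\partial\psi),\tag{10}$$
*where $\psi$ is any cut-off function which equals $1$ near $\Lambda$ and is supported in $U$ and in the domain of $f$.*

We also use Grothendieck's result that $E\mapsto\mathcal O(\Delta,E)=\mathcal O(\Delta)\hat\otimes E$, for a disc $\Delta$, preserves short exact sequences of Fréchet spaces [22, Chs. 43, 44, 50]. The same then holds for $E\mapsto\mathcal O_\lambda E$.

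PROPOSITION 4.4. *For $\lambda\in\Sigma$ the space $H^*(\Gamma,\mathcal O_\lambda\mathcal B)$ is finite-dimensional, and*
$$\chi(\Gamma,\mathcal O_\lambda\mathcal B)=\sum_{q=0}^d(-1)^q\chi(\Gamma,\ker\mathrm{res}_q).$$

*Proof.* The map (10) from cycles to $\mathcal B$ is continuous. By Theorem 4.3, the cycles and boundaries of $\mathcal K_\bullet(U)$ are therefore Fréchet spaces in all degrees. Apply $\mathcal O_\lambda$ and pass to the direct limit over $U$. This gives a bounded complex of $\Gamma$-modules whose only homology is $\mathcal O_\lambda\mathcal B$, in degree zero. The identification is equivariant because (2) commutes with $\bar\partial$ and (10) does not depend on $\psi$. So the hypercohomology of $\Gamma$ with values in this complex is $H^*(\Gamma,\mathcal O_\lambda\mathcal B)$.

Filter the complex by the index $q$ of $\mathcal F_q$. The graded pieces are the two-term complexes $\mathrm{res}_q$, in homological degrees $q$ and $q-1$. By Proposition 4.2 (i), the hypercohomology of such a piece is $H^*(\Gamma,\ker\mathrm{res}_q)$ shifted by $q$. The assertions follow from Proposition 4.2 (ii) and the long exact sequences of the filtration. $\square$

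The next lemma serves only to reconcile the two meanings of holomorphy mentioned in subsection 1.3.

LEMMA 4.5. *Let $s\mapsto u_s$ be a holomorphic family of hyperfunctions on $\partial X$, all supported in $\Lambda$. Then it is holomorphic with values in $\mathcal B$.*

*Proof.* Since $\mathcal B$ is a Fréchet space with dual $\mathcal A$, it suffices to show that $u_s(f)$ is holomorphic for each $f\in\mathcal A$. View $\partial X$ as the unit sphere in $\mathbf R^n$, and extend $f$ radially to a holomorphic function near $\Lambda$ in $\mathbf C^n$.

Compact subsets of $\mathbf R^n$ are polynomially convex. So the Bernstein–Walsh–Siciak approximation theorem [20] gives $f=\sum p_k$, with polynomials $p_k$ of degree at most $k$ and $|p_k|\le Ce^{-\varepsilon k}$ on a complex neighbourhood of $\Lambda$. On any compact subset of $\mathbf C^n$ the $p_k$ then grow at most exponentially in $k$.

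The subharmonic functions $k^{-1}\log|u_s(p_k)|$ of $s$ are thus locally uniformly bounded above. Their upper limit is at most $-\varepsilon$ at every point, because $u_s\in\mathcal B$. By Hartogs' lemma [14, Theorem 1.6.13], this upper bound holds locally uniformly up to an arbitrarily small error. Hence $u_s(f)=\sum u_s(p_k)$ converges locally uniformly. $\square$

## 5. The singularities of the Selberg zeta function

### 5.1. *The order at $\lambda$.*

We have $\sum_q(-1)^q\,\mathrm{tr}\bigwedge^qP_\gamma=\det(1-P_\gamma)$. By Proposition 3.2 (iii), for large real $s$,
$$\sum_{q=0}^d(-1)^q\Theta_q(s)=\sum_{[\gamma]\ne1}\kappa(\gamma)\,\frac{e^{-(s+\rho)l_\gamma}}{\det(1-P_\gamma)} .$$
By Proposition 2.3 and (1), the right side differs from $-Z_S'/Z_S$ by finitely many terms. Each of them is an entire function of $s$. Hence $Z_S'/Z_S$ continues meromorphically to $\Sigma$. By Propositions 4.2 (ii) and 4.4, its polar part at any $\lambda\in\Sigma$ is
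$$-\frac{\chi(\Gamma,\mathcal O_\lambda\mathcal B)}{s-\lambda}.$$
Its poles are thus simple, with integer residues. Since $\Sigma$ is simply connected, $Z_S$ continues meromorphically to $\Sigma$, and
$$\mathrm{ord}_{s=\lambda}Z_S(s)=-\chi(\Gamma,\mathcal O_\lambda C^{-\omega}(\Lambda)).$$
The half-strips $\Sigma$ exhaust $\mathbf C$. We have therefore proved the meromorphy of $Z_S$, the first equality in Theorem 1.2 (iv), and assertion (i) for $\mathcal O_\lambda C^{-\omega}(\Lambda)$.

### 5.2. *The modules $\mathcal O_{(\lambda,k)}C^{-\omega}(\Lambda)$.*

As in [6], the remaining assertions follow from the exact sequence
$$0\to\mathcal O_\lambda\mathcal B\xrightarrow{(s-\lambda)^k}\mathcal O_\lambda\mathcal B\to\mathcal O_{(\lambda,k)}C^{-\omega}(\Lambda)\to0 .$$
Its long exact cohomology sequence gives the rest of (i), and it gives (ii).

Put $e_p:=\dim H^p(\Gamma,\mathcal O_\lambda\mathcal B)$. The space $H^*(\Gamma,\mathcal O_\lambda\mathcal B)$ is a finite-dimensional module over $\mathcal O_\lambda\mathbf C$, so some power of $s-\lambda$ annihilates it. Let $k(\lambda)$ be the least such exponent. Since $s-\lambda$ is injective on $\mathcal O_\lambda\mathcal B$, we have $e_0=0$.

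For $k\ge k(\lambda)$ the long exact sequence breaks up into short ones. It gives
$$\dim H^p(\Gamma,\mathcal O_{(\lambda,k)}C^{-\omega}(\Lambda))=e_p+e_{p+1},$$
which proves (iii). Finally,
$$\chi_1(\Gamma,\mathcal O_{(\lambda,k)}C^{-\omega}(\Lambda))=\sum_{p\ge0}(-1)^pp\,(e_p+e_{p+1})=\sum_{p\ge1}(-1)^pe_p=\chi(\Gamma,\mathcal O_\lambda C^{-\omega}(\Lambda)).$$
This is the second equality in (iv), and Theorem 1.2 is proved. $\square$
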